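\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rb}{\textnormal{rainbow-}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short solution to the generalised rainbow Tur\'an problem for cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cycles of length $s$ can a properly edge-coloured $n$-vertex graph have if every cycle of length $t$ in it repeats a colour? B.~Janzer found the order of magnitude of the answer for all $s\geq 4$ and $t\geq 3$. We give a short, self-contained proof of his theorem. The main observation is that, for even $t$, the number of $s$-cycles is at most a constant times the number of paths of length $s-2$, and for $s\geq 5$ the number of $s$-cycles which repeat a colour is at most a constant times the number of paths of length $s-3$. The second inequality also leads to a quick proof of the required bounds on the number of paths.
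\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no copy of $F$. This paper concerns a combination of two well-studied variants of it. In the first, investigated systematically by Alon and Shikhelman \cite{AS}, one counts copies of a graph $H$ instead of edges, and the maximum is written $\ex(n,H,F)$. In the second, due to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}, the graph comes with a proper edge-colouring, and one forbids only the \emph{rainbow} copies of $F$, meaning those in which no colour is repeated. The largest possible number of edges is then written $\ex^*(n,F)$.

Gerbner, M\'esz\'aros, Methuku and Palmer \cite{GMMP} combined the two by defining $\ex(n,H,\rb F)$ to be the largest number of copies of $H$, rainbow or not, in a properly edge-coloured $n$-vertex graph without a rainbow $F$. They found the order of magnitude of $\ex(n,C_s,\rb C_t)$ when $s=t\geq 5$ is odd and when $s,t$ are distinct and even, and they asked about the case $s=t=2k$. B.~Janzer answered their question and settled all cases with $s\geq 4$.

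\begin{theorem}[B.~Janzer \cite{BJ}]\label{thm_main}
For all integers $s\geq 4$ and $t\geq 3$,
\[
\ex(n,C_s,\rb C_t)=
\begin{cases*}
\Theta(n^{s/2}) & if $t=4$,\\
\Theta(n^{\lfloor s/2\rfloor}) & if $t\geq 6$ is even and $s\neq t$,\\
\Theta(n^{s/2-1}) & if $t\geq 6$ is even and $s=t$,\\
\Theta(n^{s-2}) & if $s$ and $t$ are odd and $s\leq t$,\\
\Theta(n^{s}) & in all other cases with $t$ odd.
\end{cases*}
\]
\end{theorem}

(Implied constants are allowed to depend on the lengths of the cycles and paths involved.) The uncoloured counterpart of this theorem is due to Gishboliner and Shapira \cite{GS} and, for even cycles, also to Gerbner, Gy\H{o}ri, Methuku and Vizer \cite{GGMV}.

Our purpose is to give a simpler proof of Theorem \ref{thm_main}. We prove the upper and lower bounds in every case, and we assume no result from the papers above. As in \cite{GS,BJ}, we go through a bound on the number of paths, so we also recover the following theorem, in which $P_\ell$ is the path with $\ell$ edges.

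\begin{theorem}[B.~Janzer \cite{BJ}]\label{thm_paths}
For all integers $k,\ell\geq 2$,
\[
\ex(n,P_\ell,\rb C_{2k})=
\begin{cases*}
\Theta(n^{\ell/2+1}) & if $k=2$,\\
\Theta(n^{\lfloor \ell/2\rfloor+1}) & if $k\geq 3$.
\end{cases*}
\]
\end{theorem}

The hardest parts of \cite{BJ} are the bound $O(n^2)$ on the number of paths of length $3$ and the case $s=t=2k$. There, pairs of vertices are classified by their number of common neighbours. This gives three kinds of paths of length $3$, each with its own embedding argument. The $2k$-cycles are then counted by a case analysis over patterns of pairs and colours, with a separate treatment of $k=3$.

We avoid this classification altogether. It is shown in \cite{GMMP} that, in the absence of a rainbow $C_{2k}$, each vertex $a$ starts only $O(n)$ paths $axy$. We keep more of what the greedy proof of this fact gives: the pairs $(x,y)$ form a graph of bounded degeneracy. Consequently, \emph{in every path $axy$, one of $x$ and $y$ is determined, up to $O(1)$ choices, by the other two vertices}. In a few lines, this reduces every case with $t$ even to counting paths (Lemma \ref{lem_cycles}). That reduction, applied to hexagons, is in turn the key to counting paths of length $3$ (Lemma \ref{lem_three}). A forbidden cycle is constructed only once in the whole proof, in Lemma \ref{lem_embed}.

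Several ingredients are borrowed. Lemma \ref{lem_embed} extends the greedy argument of \cite{GMMP}, in the form given in \cite[Lemmas 2.1 and 3.3]{BJ}. Embeddings of this kind from families of paths are familiar from work on theta graphs; see \cite{FS} and, recently, \cite{LY}. The idea of comparing the number of certain non-rainbow hexagons with the number of paths of length $3$ comes from \cite[Lemma 2.6]{BJ}, which builds on \cite{KMSV}. For odd $t$ we follow the two-step plan of \cite{BJ}, with shorter proofs of both steps. The constructions for the lower bounds are known ones or minor variants of them.

We do not consider the case $s=3$, which lies outside Theorem \ref{thm_main}. Bounds for it can be found in \cite{BJ,BDHL}.

\section{Forbidding a rainbow even cycle}\label{sec_even}

We regard a path as a sequence of distinct vertices, so it has a direction, and its length is its number of edges. We begin with the embedding lemma. It is stated for $t$ of either parity, as it will be needed again in Section \ref{sec_odd}.

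\begin{lemma}\label{lem_embed}
Let $G$ be a properly edge-coloured $n$-vertex graph with no rainbow $C_t$, let $j\geq 2$ and $M\geq 1$, and let $\cF$ be a family of rainbow paths of length $j$ starting at a vertex $a$. Suppose that, whenever some member of $\cF$ ends at $z$,
\begin{enumerate}[(i)]
\item $G$ has a rainbow path from $a$ to $z$ whose length is one of $t-j,\,t-j-2,\,t-j-4,\dots$;
\item of the members of $\cF$ ending at $z$, at most $M$ use any given colour, and at most $M$ have any given inner vertex.
\end{enumerate}
Then there are sets $S(v)$ of at most $4tM$ vertices, one for each $v\in V(G)$, such that the last two vertices $y,z$ of any member of $\cF$ satisfy $z\in S(y)$ or $y\in S(z)$. In particular, at most $8tMn$ pairs $(y,z)$ occur in this way.
\end{lemma}

\begin{proof}
Form a bipartite graph $B$ with two copies $v',v''$ of each vertex $v$ of $G$, joining $y'$ to $z''$ if some member of $\cF$ ends with $y,z$. Suppose that $B$ has a non-empty subgraph $B_0$ of minimum degree greater than $2tM$. Pick a vertex $z''$ of $B_0$ and a path $P$ from $a$ to $z$ as in (i). By walking in $B_0$ from $z''$, extend $P$ to a rainbow path of length exactly $t-j$. This can be done greedily: as the colouring is proper, at each step the vertices and colours already used rule out fewer than $2t$ neighbours.

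The number of steps is even, so $P$ now ends at a vertex $w$ with $w''\in V(B_0)$. More than $2tM$ members of $\cF$ end at $w$, and by (ii) at most $2tM$ of them contain a colour or an inner vertex of $P$. Any of the others forms a rainbow $C_t$ with $P$, a contradiction.

We can therefore delete the vertices of $B$ one by one so that each has at most $2tM$ remaining neighbours when it is deleted. On deleting $v'$ or $v''$, put these neighbours, viewed as vertices of $G$, into $S(v)$. Every edge of $B$ is accounted for when the first of its ends is deleted.
\end{proof}

Paths of length $2$ are always rainbow, and they always satisfy (ii) with $M=2$, because a colour appears at most once at $a$ and at most once at $z$.

In the rest of this section we prove Theorem \ref{thm_paths} and the following part of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_even}
For all integers $k\geq 2$ and $s\geq 4$,
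\[
\ex(n,C_s,\rb C_{2k})=
\begin{cases*}
\Theta(n^{s/2}) & if $k=2$,\\
\Theta(n^{\lfloor s/2\rfloor}) & if $k\geq 3$ and $s\neq 2k$,\\
\Theta(n^{k-1}) & if $k\geq 3$ and $s=2k$.
\end{cases*}
\]
\end{theorem}

\subsection{Upper bounds}

Fix $k\geq 2$ and an $n$-vertex graph $G$ with a proper edge-colouring $c$ and no rainbow $C_{2k}$. Write $p_j$ for the number of paths of length $j$ in $G$, and put $D=16k$.

For each vertex $a$, apply Lemma \ref{lem_embed}, with $M=2$, to all paths of length $2$ starting at $a$. Each such path itself witnesses (i). We obtain sets $S(a,v)$ of size at most $D$ such that
\begin{equation}\label{eq_key}
\text{every path $axy$ satisfies}\quad y\in S(a,x)\quad\text{or}\quad x\in S(a,y).
\end{equation}
In particular, each vertex starts at most $2Dn$ paths of length $2$, so
\begin{equation}\label{eq_step}
p_{j+2}\leq 2Dn\,p_j\qquad\text{for all $j\geq 0$.}
\end{equation}
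As $p_0=n$, we have $p_2=O(n^2)$.

When we count cycles, \eqref{eq_key} saves us the choice of one vertex, and a repeated colour saves the choice of another.

\begin{lemma}\label{lem_cycles}
\leavevmode
\begin{enumerate}[(a)]
\item For $s\geq 4$, the number of $s$-cycles in $G$ is at most $2D\,p_{s-2}$.
\item For $s\geq 5$, the number of non-rainbow $s$-cycles in $G$ is at most $2sD\,p_{s-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_key}, a cycle $x_1x_2\dots x_s$, however it is labelled, has $x_3\in S(x_1,x_2)$ or $x_2\in S(x_1,x_3)$.

(a) In the first case, choose the path $x_4\dots x_sx_1x_2$ and then $x_3$. In the second, choose the path $x_3\dots x_sx_1$ and then $x_2$. Each case gives at most $Dp_{s-2}$ cycles.

(b) Let $e$ and $f$ be two edges of the cycle with the same colour. They are disjoint, and the other $s-2\geq 3$ edges form two arcs, one of which has at least two edges. Label the cycle so that $e=x_3x_4$ and $x_1x_2x_3$ lies in this arc. Then $f$ is an edge of the path $x_5\dots x_sx_1$. Fix its position on that path, in one of at most $s$ ways.

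If $x_3\in S(x_1,x_2)$, choose the path $x_5\dots x_sx_1x_2$ and then $x_3$; now $c(x_3x_4)=c(f)$ determines $x_4$. If $x_2\in S(x_1,x_3)$, choose the path $x_4x_5\dots x_sx_1$; now $c(x_3x_4)=c(f)$ determines $x_3$, and it remains to choose $x_2$. Each case gives at most $Dp_{s-3}$ cycles.
\end{proof}

\begin{lemma}\label{lem_three}
If $k\geq 3$, then $p_3=O(n^2)$.
\end{lemma}

\begin{proof}
Let $\cT$ be the set of rainbow paths $axyz$ with $x\in S(y,a)$ and $y\in S(x,z)$. By \eqref{eq_key}, applied to $yxa$ and to $xyz$, a path $axyz$ outside $\cT$ has $a\in S(y,x)$ or $z\in S(x,y)$ or $c(ax)=c(yz)$. In each case one of its ends has at most $D$ possible values once the other three vertices are known. Hence
\[
p_3\leq |\cT|+3Dp_2=|\cT|+O(n^2).
\]

Say that two distinct members of $\cT$ \emph{clash} if they have the same first vertex and the same last vertex, and they share an inner vertex or a colour. Given $a$ and $z$, either inner vertex of a path $axyz\in\cT$ leaves at most $D$ choices for the other. So a given vertex is an inner vertex of at most $2D$ members from $a$ to $z$, and at most $4D|\cT|$ ordered clashing pairs share an inner vertex. Any other ordered clashing pair forms a non-rainbow hexagon, and each hexagon arises from at most $12$ such pairs. By Lemma \ref{lem_cycles}(b) with $s=6$, the number of ordered clashing pairs is therefore at most
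\[
4D|\cT|+12\cdot 12Dp_3\leq 150Dp_3.
\]
Put $M=300D$ and discard every member of $\cT$ which clashes with at least $M$ others. At most $p_3/2$ paths are discarded.

Let $\cF_a$ be the family of remaining paths starting at $a$. We apply Lemma \ref{lem_embed} to it with $j=3$. Each member itself witnesses (i), since $2k-3$ is odd and at least $3$. Members with the same last vertex and a common colour or inner vertex clash pairwise, so (ii) holds. Thus only $O(n)$ pairs $(y,z)$ occur in the paths $axyz\in\cF_a$. As $x\in S(y,a)$, each pair occurs at most $D$ times, and so $|\cF_a|=O(n)$. Summing over $a$ gives $p_3\leq p_3/2+O(n^2)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm_paths} and \ref{thm_even}]
First let $k=2$. By the Cauchy--Schwarz inequality, $p_1^2\leq n\sum_v\deg(v)^2=n(p_2+p_1)=O(n^3)$. Starting from $p_0=n$ and $p_1=O(n^{3/2})$, inequality \eqref{eq_step} gives $p_\ell=O(n^{\ell/2+1})$ for all $\ell$. By Lemma \ref{lem_cycles}(a), there are $O(n^{s/2})$ cycles of length $s$.

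Now let $k\geq 3$. Starting from $p_2,p_3=O(n^2)$, inequality \eqref{eq_step} gives $p_\ell=O(n^{\lfloor \ell/2\rfloor+1})$ for all $\ell\geq 2$. By Lemma \ref{lem_cycles}(a), there are $O(n^{\lfloor s/2\rfloor})$ cycles of length $s$. Finally, no $2k$-cycle is rainbow, so by Lemma \ref{lem_cycles}(b) their number is $O(p_{2k-3})=O(n^{k-1})$.
\end{proof}

\subsection{Lower bounds}

It is enough to give examples with $O(n)$ vertices, since we may then rescale $n$ and add isolated vertices. Here and in later sections, each edge whose colour is not specified receives a colour of its own. To \emph{blow up} a set of vertices is to replace each of them by $n$ pairwise non-adjacent copies, with adjacency inherited from the original graph.

For $k\geq 3$ we use the usual blow-ups; the coloured one is from \cite{GMMP}. For $k=2$ we use an affine version of the polarity graph \cite{ERS} (compare \cite{GS}), except when $s=4$. In that case, as in \cite{KMSV,BJ}, we colour a graph by the elements of a Sidon set, for which we take the one in \cite{Li}.

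\begin{proof}[Proof of the lower bounds in Theorems \ref{thm_paths} and \ref{thm_even}]
Suppose first that $k\geq 3$. Blow up an independent set $I$ in a cycle $x_1\dots x_s$. The resulting graph has at least $n^{|I|}$ cycles of length $s$. The new vertices have degree $2$, so a cycle through two copies of the same vertex has length $4$. Every other cycle has length $s$ and uses all original edges that avoid $I$. If $s\neq 2k$, we may therefore take any $I$ of size $\lfloor s/2\rfloor$. If $s=2k$, take $I=\{x_3\}\cup\{x_6,x_8,\dots,x_{2k}\}$, which has size $k-1$, and give $x_1x_2$ and $x_4x_5$ the same colour. Similarly, blowing up an independent set of size $\lfloor \ell/2\rfloor+1$ in $P_\ell$ gives enough copies of $P_\ell$ and creates only cycles of length $4$.

Now let $k=2$. Take an odd prime $q=\Theta(\sqrt n)$, and join distinct points $(u,v),(u',v')\in\FF_q^2$ when $v+v'=uu'$. The neighbourhoods of different vertices lie on different lines, so there is no $C_4$. All degrees are at least $q-1$, so there are $\Omega(q^{\ell+2})=\Omega(n^{\ell/2+1})$ copies of $P_\ell$.

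We claim that for $s\geq 5$ this graph has $\Omega(q^s)=\Omega(n^{s/2})$ cycles of length $s$. If $u_1,\dots,u_s$ are distinct, then each solution $(v_1,\dots,v_s)$ of
\[
v_i+v_{i+1}=u_iu_{i+1}\qquad(\text{indices modulo } s)
\]
gives a labelled $s$-cycle. For odd $s$ there is always a solution, and the claim follows. For even $s$ there are $q$ solutions provided that $\sum_{i\text{ even}}(u_{i+1}-u_{i-1})u_i=0$. Choose distinct $u_1,u_3,\dots,u_{s-1}$, in $\Omega(q^{s/2})$ ways. The condition becomes a linear equation in $s/2\geq 3$ unknowns, all with non-zero coefficients. It has $q^{s/2-1}$ solutions, and any given coincidence $u_i=u_j$ holds for at most $q^{s/2-2}$ of them. So $\Omega(q^{s-1})$ sequences of distinct $u_i$ satisfy the condition, and the claim follows again.

Finally, let $k=2$ and $s=4$. Take $q=\Theta(\sqrt n)$ to be a power of $2$. For $w\in\FF_q^2$ and $u\in\FF_q\setminus\{0\}$, join $w$ to $w+(u,u^3)$ in colour $u$. Each colour class is a perfect matching, and any two classes form $q^2/4$ cycles of length $4$, giving $\Omega(n^2)$ such cycles in total. The successive colours $u_1,\dots,u_4$ of any $4$-cycle satisfy $u_1+u_2=u_3+u_4\neq 0$ and $u_1^3+u_2^3=u_3^3+u_4^3$. Since $u^3+v^3=(u+v)^3+uv(u+v)$ in $\FF_q$, we get $u_1u_2=u_3u_4$. Hence $\{u_1,u_2\}=\{u_3,u_4\}$, and the cycle is not rainbow.
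\end{proof}

\section{Forbidding a rainbow odd cycle}\label{sec_odd}

We turn to the fourth case of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_odd}
If $s$ and $t$ are odd and $5\leq s\leq t$, then $\ex(n,C_s,\rb C_t)=\Theta(n^{s-2})$.
\end{theorem}

Throughout this section, $s$ and $t$ are as in the theorem, $G$ is a properly edge-coloured $n$-vertex graph with no rainbow $C_t$, and $R$ is the number of labelled rainbow cycles $x_1\dots x_s$ in $G$. Following \cite{BJ}, we split the upper bound into two steps.

\begin{lemma}\label{lem_rainbow}
We have $R=O(n^{(s+1)/2})$.
\end{lemma}

\begin{lemma}\label{lem_all}
The number of $s$-cycles in $G$ is $O(n^{s-2}+R)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
The two lemmas give the upper bound, because $(s+1)/2\leq s-2$. The lower bound comes from the construction in \cite{GMMP,BJ}. Arrange disjoint sets $X_1,\dots,X_s$ of size $n$ in a cycle. Put a perfect matching between $X_1$ and $X_2$ and another between $X_3$ and $X_4$, with all their edges in one colour, and join every other pair of consecutive sets completely. There are at least $n^{s-2}$ cycles of length $s$. Removing either matching leaves a bipartite graph, so every odd cycle uses both matchings and is not rainbow.
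\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_rainbow}]
For a vertex $a$, let $\cF_a$ consist of the paths $axy$ that lie in a rainbow $s$-cycle. The rest of such a cycle is a rainbow path of length $s-2$ from $a$ to $y$. So Lemma \ref{lem_embed} applies with $j=M=2$, and gives $|\cF_a|=O(n)$. A labelled rainbow cycle is specified by $x_1$ and the $(s-1)/2$ successive paths $x_ix_{i+1}x_{i+2}\in\cF_{x_i}$ with $i=1,3,\dots,s-2$. The bound follows.
\end{proof}

The last proof uses the thin pairs of \cite{GMMP}.

\begin{proof}[Proof of Lemma \ref{lem_all}]
Call a vertex $x_i$ of a cycle $x_1\dots x_s$ \emph{thin} if the number $d_i$ of common neighbours of $x_{i-1}$ and $x_{i+1}$ in $G$ is less than $6s$. Only $O(n^{s-2})$ cycles have two non-consecutive thin vertices, as we see by choosing these two vertices last.

Any other cycle can be labelled so that its thin vertices lie in $\{x_s,x_1\}$. Fix a sequence $x_1,x_3,\dots,x_s$ arising from such a labelling. It extends to at most $d_2d_4\cdots d_{s-1}$ labelled cycles. On the other hand, we can extend it to a rainbow cycle by starting from the edge $x_sx_1$ and choosing $x_2,x_4,\dots,x_{s-1}$ in turn. When we choose $x_i$, the vertices already used rule out at most $s$ candidates, and the colours already used rule out at most $2s$. This leaves at least $d_i-3s\geq d_i/2$. So a proportion of at least $2^{-s}$ of the extensions are rainbow. Summing over the sequences, we find that there are at most $2^sR$ cycles of this second kind.
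\end{proof}

\section{Deducing \texorpdfstring{Theorem \ref{thm_main}}{Theorem 1.1}}

It remains to collect the cases.

\begin{proof}[Proof of Theorem \ref{thm_main}]
\leavevmode
\begin{itemize}
\item The three cases with $t$ even make up Theorem \ref{thm_even}.
\item The case where $s$ and $t$ are odd and $s\leq t$ is Theorem \ref{thm_odd}.
\item Otherwise $t$ is odd, and $s$ is even or larger than $t$. Every $n$-vertex graph has at most $n^s$ cycles of length $s$. Blowing up all vertices of $C_s$ gives a graph on $sn$ vertices with at least $n^s$ such cycles. This graph is bipartite if $s$ is even, and has no odd cycle shorter than $s$ if $s$ is odd, so it contains no $C_t$.\qedhere
\end{itemize}
\end{proof}

\end{document}
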